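\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=magenta,citecolor=red]{hyperref}

\newcommand{\dd}{\sqrt{-1}\partial\bar\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\oc}{\omega_{\rm cone}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Concavity and the twisted conical K\"ahler-Ricci flow]{Concavity in time and the regularizing property of the twisted conical K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{conical K\"ahler-Ricci flow, Lelong number, concavity in time.}
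\subjclass[2020]{53E30, 35K96, 35K67.}

\begin{abstract}
We give a short proof of the theorem of Liu-Zhang-Zhang \cite{LZZ} that every positive closed current with zero Lelong numbers is the initial value of exactly one twisted conical K\"ahler-Ricci flow. The proof rests on the concavity in time of the potential, and on a Laplacian estimate that uses no curvature bound for a reference metric.
\end{abstract}

\maketitle

\section{Introduction}

The study of the K\"ahler-Ricci flow goes back to Cao \cite{Cao}, and its maximal existence time was determined by Tsuji \cite{Tsuji} and Tian-Zhang \cite{TZ}. Song-Tian \cite{ST} and Sz\'ekelyhidi-Tosatti \cite{SzT} showed that the flow smooths initial data with continuous potentials. Guedj-Zeriahi \cite{GZ} then started the twisted flow from an arbitrary current with zero Lelong numbers, and Di Nezza-Lu \cite{DL} proved that the resulting solution is unique. For recent work on positive Lelong numbers, see Di Nezza-Guedj-Lu \cite{DGL}.

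If the twisting term contains the current of integration along a divisor, one obtains the conical flow proposed by Jeffres-Mazzeo-Rubinstein \cite{JMR}. Solutions with conical initial metrics were constructed by Chen-Wang \cite{CW}, Liu-Zhang \cite{LZ}, Wang \cite{Wang} and Shen \cite{Shen1}. Weak initial data with bounded potentials were treated by Liu-Zhang \cite{LZ1} and Li-Shen-Zheng \cite{LSZ}. Finally, Liu-Zhang-Zhang \cite{LZZ} reached the generality of \cite{GZ,DL}. The aim of this paper is a simpler proof of their result.

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, let $D$ be a smooth divisor with line bundle $L_D$, and let $\hat\omega\in[\omega]$ be a positive closed current. For $\gamma\in(0,1]$ and a smooth closed real $(1,1)$-form $\eta$, we study
\begin{equation}\label{CK}
\frac{\partial\omega(t)}{\partial t}=-\Ric(\omega(t))+(1-\gamma)[D]+\eta,\qquad \omega(0)=\hat\omega,
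\tag{$CKRF$}
\end{equation}
up to the time
\begin{equation}
T_{\max}=\sup\big\{t\geqslant0\ \big|\ [\omega]+t\big(-c_1(X)+(1-\gamma)c_1(L_D)+[\eta]\big)\text{ is K\"ahler}\big\}.
\end{equation}

\begin{thm}[Liu-Zhang-Zhang \cite{LZZ}]\label{main}
If all Lelong numbers of $\hat\omega$ vanish, then \eqref{CK} has exactly one weak solution on $(0,T_{\max})$ in the sense of Definition \ref{weak}.
\end{thm}

\begin{rem}
The case $\gamma=1$ consists of the theorems of \cite{GZ} and \cite{DL} mentioned above. We use neither of them, nor any earlier existence or uniqueness theorem for conical equations.
\end{rem}

Following \cite{LZ,Wang,LZZ}, we approximate \eqref{CK} by smooth flows, but one decreasing sequence will be enough. The simplification comes from two observations.

The first is that, for every solution $\varphi$ of the scalar form of the flow,
\[
t\longmapsto\varphi(t,x)-nt\log t\quad\text{is concave.}
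\]
For smooth flows this is the familiar lower bound $-n/t$ for the twisted scalar curvature, and semi-concavity in time is a basic tool in the work of Guedj-Lu-Zeriahi \cite{GLZ}. We prove it by comparing $\varphi$ with a convex combination of its own time dilations, an argument that applies directly to weak solutions. Concavity gives both bounds for $\dot\varphi$ and the convergence at $t=0$. It also gives the lower bound near $t=0$ on which Di Nezza-Lu's approach to uniqueness depends, and uniqueness then takes a few lines. The auxiliary elliptic Monge-Amp\`ere equations, the uniform Skoda theorem and the case distinction on the sign of the background in \cite{LZZ} are no longer needed.

The second concerns the Laplacian estimate. The earlier proofs require curvature computations for a reference metric, either with an auxiliary weight \cite{GP,LZ,LZZ} or with the Chern-Lu inequality \cite{JMR,Shen3}. We apply the Bochner formula to the coordinate forms $dz_i$ one at a time. If $D=\{z_n=0\}$, the singular terms for $dz_n$ add up to a trace over $\ker dz_n$, where they are harmless.

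The H\"older continuity of the metric along $D$ is a separate and known matter, which \cite{LZZ} quotes from \cite{LZ1}; see also \cite{Tian,Shen2}. As those statements are made for particular equations, we include a proof of the version we need, by Tian's method.

Section \ref{prelim} contains the definitions and the concavity property. Existence is proved in section \ref{exist} and uniqueness in section \ref{unique}. The H\"older estimate is left to the appendix.

\section{Preliminaries}\label{prelim}

In this section, we list the classical results to be used, define weak solutions, and prove the concavity property.

\begin{thm}\label{facts}
The following statements hold on $(X,\omega)$.
\begin{itemize}
\item[(a)] \textup{(Demailly \cite{Dem})} Every $\omega$-psh function is a decreasing limit of smooth strictly $\omega$-psh functions.
\item[(b)] \textup{(Skoda \cite{Sko})} If $u$ is $\omega$-psh with zero Lelong numbers, then $e^{-Au}\in L^1(X)$ for all $A>0$.
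\item[(c)] \textup{(Ko{\l}odziej \cite{Kol})} If $u$ is smooth and $\omega$-psh, $(\omega+\dd u)^n\leqslant f\omega^n$ and $p>1$, then $\osc_Xu$ is bounded in terms of $\omega$, $p$ and $\|f\|_{L^p}$.
\item[(d)] \textup{(Hartogs' lemma)} If $\omega$-psh functions $u_j$ converge in $L^1$ to an $\omega$-psh function $u$, and $f$ is continuous, then $\limsup_j\sup_X(u_j-f)\leqslant\sup_X(u-f)$.
\item[(e)] \textup{(\cite{Cao,Tsuji,TZ}, see also \cite{BG})} Let $\nu$ be a smooth closed form with $\omega+t\nu>0$ for $t\in[0,S]$, and let $\mu$ be a smooth volume form. Then $\dot u=\log\big((\omega+t\nu+\dd u)^n/\mu\big)$ has a smooth solution on $[0,S]\times X$ for every smooth strictly $\omega$-psh initial value.
\item[(f)] \textup{(Evans-Krylov and Schauder estimates, see \cite{BG})} On an open subset of space-time, bounds for $u$ and for $\log(\mu/\omega^n)$ with all its derivatives, together with the uniform equivalence of $\omega+t\nu+\dd u$ and $\omega$, give interior bounds for all derivatives of such a solution $u$.
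\end{itemize}
\end{thm}

Let $s$ be a defining section of $D$, and fix a Hermitian metric on $L_D$ with curvature $\theta$ and $|s|\leqslant1$. Factors of $2\pi$ are absorbed in the notation, so that $\dd\log|s|^2=[D]-\theta$. Write $\hat\omega=\omega+\dd\varphi_0$ with $\varphi_0$ an $\omega$-psh function. For a smooth volume form $\Omega$ and $\ve\in[0,1]$, set
\[
\nu=-\Ric(\Omega)+(1-\gamma)\theta+\eta,\qquad \omega_t=\omega+t\nu,\qquad \mu_\ve=\frac{\Omega}{(\ve+|s|^2)^{1-\gamma}},
\]
and consider the equation
\begin{equation}\label{MA}
\dot\varphi=\log\frac{(\omega_t+\dd\varphi)^n}{\mu_\ve}.
\end{equation}
For $\ve=0$ this is the scalar form of \eqref{CK}.

Let $\oc=\omega+k\dd|s|^{2\gamma}$, with $k>0$ small, be Donaldson's cone metric, and let $C^{2,\alpha,\gamma}$ be his H\"older space \cite{Don}. Here $0<\alpha<\alpha_\gamma:=\min\{1,\frac1\gamma-1\}$ if $\gamma<1$, and the space is the usual $C^{2,\alpha}$ if $\gamma=1$.

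\begin{defi}[\cite{LZZ}]\label{weak}
A family $\omega(t)$ is a weak solution of \eqref{CK} on $(0,S)$ if
\begin{itemize}
\item[(i)] $C^{-1}\oc\leqslant\omega(t)\leqslant C\oc$ on $X\setminus D$, with $C$ locally uniform in $t\in(0,S)$;
\item[(ii)] it is a smooth solution of $\partial_t\omega(t)=-\Ric(\omega(t))+\eta$ on $(0,S)\times(X\setminus D)$;
\item[(iii)] the equation in \eqref{CK} holds between currents on $(0,S)\times X$;
\item[(iv)] $\omega(t)=\omega_t+\dd\varphi(t)$ with $\varphi(t)\in C^{2,\alpha,\gamma}(X)\cap C^\infty(X\setminus D)$, and $\varphi(t)\to\varphi_0$ as $t\to0^+$, both in $L^1(X)$ and pointwise on $X\setminus D$.
\end{itemize}
\end{defi}

\begin{rem}\label{Omega}
Replacing $\Omega$ by $e^f\Omega$ and $\varphi$ by $\varphi-tf$ changes neither this definition nor \eqref{MA}. From now on we fix $0<S<T_{\max}$ and use the $\partial\bar\partial$-lemma to choose $\Omega$ with $\omega_S>0$. Then $\omega_t$ is K\"ahler for all $t\in[0,S]$.
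\end{rem}

The regularity in (iv) will come from the following local statement, which is proved in the appendix. Let $g_0=\dd\big(|z_1|^2+\dots+|z_{n-1}|^2+|z_n|^{2\gamma}\big)$ be the flat cone metric.

\begin{pro}\label{holder}
Let $\gamma<1$, and let $u$ be bounded near $0\in\mathbb C^n$ and smooth off $\{z_n=0\}$. Suppose that $g=\dd u$ and $F=\log(g^n/g_0^n)$ satisfy $K^{-1}g_0\leqslant g\leqslant Kg_0$ and $|dF|_{g_0}\leqslant K$ off $\{z_n=0\}$. Then, for every $\alpha<\alpha_\gamma$, the function $u$ extends across $\{z_n=0\}$ to a $C^{2,\alpha,\gamma}$ function near $0$.
\end{pro}

Next comes the maximum principle. The barrier $\log|s|^2$ is a form of Jeffres' trick \cite{Jef}, used in this way in \cite{LZZ}.

\begin{lem}\label{max}
Let $w$ be bounded and smooth on $[0,t_1]\times(X\setminus D)$, and let $\chi(t)\geqslant c\,\omega$, with $c>0$, be K\"ahler forms on $X\setminus D$. If $\chi+\dd w>0$ and
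\[
\dot w\leqslant\log\frac{(\chi+\dd w)^n}{\chi^n},
\]
then $w\leqslant\sup w(0,\cdot)$.
\end{lem}

\begin{proof}
For $a,\kappa>0$, the function $w+a\log|s|^2-\kappa t$ attains its maximum off $D$. If this happens at a positive time, then $\dd w\leqslant a\theta\leqslant Ca\chi$ at that point, so $\kappa\leqslant\dot w\leqslant n\log(1+Ca)$. This is false for small $a$. Let $a\to0$ and then $\kappa\to0$.
\end{proof}

We call a smooth solution $u$ of \eqref{MA} on $(0,S)\times(X\setminus D)$ \emph{admissible} if, on each compact time interval, $u$ is bounded and $\omega_t+\dd u\geqslant c\,\omega$ for some $c>0$.

\begin{lem}\label{combine}
Let $u_1,u_2,v$ be admissible solutions of \eqref{MA} with the same $\ve\geqslant0$. Let $p_i,\lambda_i,b_i>0$ satisfy $p_1+p_2=p_1\lambda_1+p_2\lambda_2=1$, and put $b=p_1b_1+p_2b_2$. Then
\[
w(t)=\sum_ip_iu_i(b_i+\lambda_it)-v(b+t)-nt\sum_ip_i\lambda_i\log\lambda_i
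\]
satisfies $w(t)\leqslant\sup w(0)$ for all $t\geqslant0$ such that $b_i+\lambda_it<S$ for $i=1,2$.
\end{lem}

\begin{proof}
Let $\chi_i$ be the metric of $u_i$ at time $b_i+\lambda_it$, and $\chi$ the metric of $v$ at time $b+t$. Since $\omega_t$ is affine in $t$, we have $\chi+\dd w=\sum p_i\chi_i=\sum p_i\lambda_i(\chi_i/\lambda_i)$. The concavity of $\log\det$ gives
\[
\log\frac{(\chi+\dd w)^n}{\mu_\ve}\geqslant\sum_ip_i\lambda_i\big(\dot u_i(b_i+\lambda_it)-n\log\lambda_i\big)=\dot w+\log\frac{\chi^n}{\mu_\ve}.
\]
So Lemma \ref{max} applies.
\end{proof}

\begin{pro}\label{concave}
If $u$ is an admissible solution of \eqref{MA} and $x\in X\setminus D$, then $u(t,x)-nt\log t$ is a concave function of $t\in(0,S)$.
\end{pro}

\begin{proof}
Let $t=p_1t_1+p_2t_2$ be a convex combination of $t_1,t_2\in(0,S)$. In Lemma \ref{combine}, take $u_1=u_2=v=u$, $\lambda_i=t_i/t$, and $b_1=b_2=b$ small. Then $w(0)=0$, and $w(t)\leqslant0$ reads
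\[
\sum_ip_i\big(u(b+t_i)-nt_i\log t_i\big)\leqslant u(b+t)-nt\log t.
\]
Let $b\to0$.
\end{proof}

\section{Existence}\label{exist}

In this section, we construct a weak solution on $(0,S)$. Choose smooth strictly $\omega$-psh functions $\varphi_{0,j}$ decreasing to $\varphi_0$. Let $\varphi_j$ be the smooth solution of \eqref{MA} on $[0,S]\times X$ with $\ve=1/j$ and $\varphi_j(0)=\varphi_{0,j}$. All constants below are independent of $j$, and $A\asymp B$ means $C^{-1}B\leqslant A\leqslant CB$.

\begin{lem}\label{zero}
The sequence $\varphi_j$ is decreasing. For each $\delta>0$ there is a constant $C$ such that $|\varphi_j|\leqslant C$ on $[\delta,S]\times X$ and $|\dot\varphi_j|\leqslant C$ on $[\delta,S-\delta]\times X$.
\end{lem}

\begin{proof}
Since $\mu_{1/j}$ increases with $j$, Lemma \ref{max} applies to $w=\varphi_{j+1}-\varphi_j$. Hence $\varphi_{j+1}\leqslant\varphi_j\leqslant\varphi_1\leqslant C$.

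By Proposition \ref{concave} and continuity, $\varphi_j-nt\log t$ is concave on $[0,S]$ at every point of $X$. In particular $\dot\varphi_j\leqslant n+(\varphi_j-\varphi_{0,j})/t$, so
\begin{equation}\label{vol}
(\omega_t+\dd\varphi_j)^n\leqslant e^{\,n+\sup_X\varphi_j(t)/t}\,e^{-\varphi_0/t}\mu_0 .
\end{equation}
Fix $t\in(0,S]$. We now argue as in \cite{GZ}. By Theorem \ref{facts}(b) and H\"older's inequality, $e^{-\varphi_0/t}\mu_0$ has $L^p$ density for some $p>1$. So Theorem \ref{facts}(c), for the metric $\omega_t$, bounds $\osc_X\varphi_j(t)$. Integrating \eqref{vol} over $X$ bounds $\sup_X\varphi_j(t)$ from below. Thus $|\varphi_j(t)|\leqslant C(t)$.

By concavity, the lower bounds at $t=\delta/2$ and $t=S$ give a lower bound on $[\delta/2,S]$. A bounded concave function on this interval has bounded derivative on $[\delta,S-\delta]$.
\end{proof}

We turn to the Laplacian estimate and drop the index $j$ from the following notation:
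\[
g=\omega_t+\dd\varphi_j,\qquad \Box=\partial_t-\Delta_g,\qquad \ve=1/j,\qquad q=\ve+|s|^2 .
\]
The metric $g$ solves
\begin{equation}\label{flow}
\partial_tg=-\Ric(g)+\beta,\qquad \beta=(1-\gamma)(\dd\log q+\theta)+\eta .
\end{equation}
Let $\Theta=\sqrt{-1}\langle\nabla s,\nabla s\rangle\geqslant0$, where $\nabla$ is the Chern connection. We shall compare $g$ with the Hermitian metric $\sigma=\omega+q^{\gamma-1}\Theta$. From $\dd|s|^2=\Theta-|s|^2\theta$ and $\sqrt{-1}\partial|s|^2\wedge\bar\partial|s|^2=|s|^2\Theta$, we get
\begin{equation}\label{ddq}
\dd\log q=\frac{\ve}{q^2}\Theta-\frac{|s|^2}{q}\theta,\qquad
\dd q^\gamma=\gamma q^{\gamma-2}(\ve+\gamma|s|^2)\Theta-\gamma q^{\gamma-1}|s|^2\theta .
\end{equation}
Hence, for a small fixed $k>0$ and all $t\in[0,S]$,
\begin{equation}\label{lower}
\beta\geqslant-C\omega,\qquad \omega_t+k\dd q^\gamma\geqslant c\,\sigma\quad(c>0).
\end{equation}

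Take finitely many coordinate balls $U'_a\Subset U_a$ such that the $U_a'$ cover $X$ and the coordinates extend to a neighborhood of $\overline U_a$. We arrange that either $\overline U_a\cap D=\emptyset$, or $s=z_n$ in a holomorphic trivialization near $\overline U_a$. On each $\overline U_a$ we then have
\begin{equation}\label{chart}
\sigma\asymp\sum_{i<n}\sqrt{-1}dz_i\wedge d\bar z_i+q^{\gamma-1}\sqrt{-1}dz_n\wedge d\bar z_n,
\qquad \dd\log q\leqslant C\omega\ \text{ on }\ker dz_n .
\end{equation}
This is clear in the first case. In the second, $\nabla s=dz_n+O(|s|)$, and we use $q^{\gamma-1}|s|^2\leqslant2$ and $\ve|s|^2\leqslant q^2$. In particular $\sigma^n\asymp\mu_\ve$. On $\overline U_a$, define
\[
Q_{a,i}=\log|dz_i|_g^2\quad(i<n),\qquad Q_{a,n}=\log\big(q^{\gamma-1}|dz_n|^2_g\big).
\]

\begin{lem}\label{bochner}
We have $\Box Q_{a,i}\leqslant C\tr_g\omega$ for all $a$ and $i$.
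\end{lem}

\begin{proof}
Let $e_i$ be a $g$-unit $(1,0)$-vector orthogonal to $\ker dz_i$. The Bochner formula for the holomorphic form $dz_i$ and the Cauchy-Schwarz inequality give $\Delta_g\log|dz_i|_g^2\geqslant\Ric(e_i,\bar e_i)$. By \eqref{flow}, $\partial_t\log|dz_i|_g^2=(\Ric-\beta)(e_i,\bar e_i)$. Therefore
\[
\Box\log|dz_i|_g^2\leqslant-\beta(e_i,\bar e_i).
\]
For $i<n$ we conclude by \eqref{lower}. For $i=n$ we obtain
\[
\Box Q_{a,n}\leqslant(1-\gamma)\big(\Delta_g\log q-(\dd\log q)(e_n,\bar e_n)\big)+C\tr_g\omega .
\]
The difference in parentheses is the trace of $\dd\log q$ over $\ker dz_n$, which is at most $C\tr_g\omega$ by \eqref{chart}.
\end{proof}

\begin{pro}\label{laplace}
For each $\delta>0$ we have $g\asymp\sigma$ on $[2\delta,S-\delta]\times X$.
\end{pro}

\begin{proof}
Put $P=\tr_g\sigma$. By \eqref{chart}, $|\max_iQ_{a,i}-\log P|\leqslant C_0$ on $\overline U_a$. As in Richberg's gluing argument, choose smooth functions $\tau_a\leqslant0$ with $\tau_a=0$ on $U_a'$ and $\tau_a=-2C_0-1$ on $\partial U_a$. On $[\delta,S-\delta]\times\overline U_a$, set
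\[
H_{a,i}=(t-\delta)(Q_{a,i}+\tau_a)-A(\varphi_j-kq^\gamma).
\]
Choose $a$, $i$ and $(t,x)$ at which these finitely many functions take their largest value. If $t=\delta$, this value is bounded by Lemma \ref{zero}. If $t>\delta$, then $x\notin\partial U_a$, since otherwise a chart with $x\in U_b'$ would give a larger value. So Lemma \ref{bochner}, Lemma \ref{zero} and \eqref{lower} give, at $(t,x)$,
\[
0\leqslant\Box H_{a,i}\leqslant\log P+C_0+CP-A\dot\varphi_j+An-A\tr_g(\omega_t+k\dd q^\gamma)\leqslant(C'-cA)P+C'(1+A),
\]
with $C'$ independent of $A$. For $A=(C'+1)/c$ this bounds $P(t,x)$, and hence the largest value.

It follows that $(t-\delta)\log P\leqslant C$ everywhere, so $g\geqslant C^{-1}\sigma$ on $[2\delta,S-\delta]\times X$. Since $g^n=e^{\dot\varphi_j}\mu_\ve\leqslant C\sigma^n$, we also have $g\leqslant C\sigma$.
\end{proof}

The next estimate is standard (compare \cite{Edw}). It is needed only in order to apply Proposition \ref{holder}.

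\begin{lem}\label{grad}
For each $\delta>0$ we have $|\partial\dot\varphi_j|_g\leqslant C$ on $[3\delta,S-\delta]\times X$.
\end{lem}

\begin{proof}
We work on $[2\delta,S-\delta]$, where $v=\dot\varphi_j$, $P_0=\tr_g\omega$ and $P_1=\tr_g\omega_S$ are bounded and $\beta\geqslant-Cg$. Differentiating \eqref{MA} gives $\Box v=\tr_g\nu=(P_1-P_0)/S$. The parabolic Schwarz lemma for the smooth metrics $\omega$ and $\omega_S$ gives $\Box\log P_i\leqslant C$. Together with the Bochner formula for $v$, we get
\[
\Box P_i\leqslant C-c|\partial P_i|^2,\qquad \Box v^2\leqslant C-2|\partial v|^2,\qquad
\Box|\partial v|^2\leqslant C\big(|\partial v|^2+|\partial P_0|^2+|\partial P_1|^2\big).
\]
Thus $\Box\big((t-2\delta)|\partial v|^2+A(v^2+P_0+P_1)\big)\leqslant C$ for large $A$, and the maximum principle gives the claim.
\end{proof}

\begin{thm}\label{existence}
Let $\varphi=\lim_j\varphi_j$. Then $\omega(t)=\omega_t+\dd\varphi(t)$ is a weak solution of \eqref{CK} on $(0,S)$, and \textup{(iv)} holds for every allowed exponent $\alpha$.
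\end{thm}

\begin{proof}
By Lemma \ref{zero}, $\varphi(t)$ is bounded and $\omega_t$-psh for $t>0$, and $\varphi$ is locally Lipschitz in $t\in(0,S)$, uniformly on $X$. By Proposition \ref{laplace} and Theorem \ref{facts}(f), the convergence is smooth on compact subsets of $(0,S)\times(X\setminus D)$. So $\varphi$ solves \eqref{MA} there with $\ve=0$, which gives (ii). The metrics $\sigma$ converge to $\omega+|s|^{2\gamma-2}\Theta$, which is equivalent to $\oc$ by \eqref{ddq}, and this gives (i). Equation \eqref{MA} also holds between locally integrable functions on $(0,S)\times X$. Applying $\dd$ to it and using $\dd\log|s|^2=[D]-\theta$ gives (iii).

If $\gamma=1$, then $\mu_\ve=\Omega$ and Theorem \ref{facts}(f) applies on all of $X$, so $\varphi(t)$ is smooth. If $\gamma<1$, then near a point of $D$ the function $\log(\omega(t)^n/g_0^n)$ is the sum of $\dot\varphi(t)$ and a smooth function. Its gradient is bounded by Lemma \ref{grad}. Proposition \ref{holder}, applied to a local potential of $\omega(t)$, gives $\varphi(t)\in C^{2,\alpha,\gamma}(X)$. Here the continuous extension across $D$ is $\varphi(t)$ itself, because a quasi-psh function is the limit of its averages over small balls.

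Finally, the concavity of $\varphi_j-nt\log t$ on $[0,S]$ and the bound for $\varphi_j(S)$ show that, for every $j$,
\[
\Big(1-\frac tS\Big)\varphi_0-Ct+nt\log\frac tS\ \leqslant\ \varphi(t)\ \leqslant\ \varphi_j(t).
\]
Letting $t\to0$ and then $j\to\infty$, we see that $\varphi(t)\to\varphi_0$ at every point of $X$. The convergence holds in $L^1$ by dominated convergence.
\end{proof}

\section{Uniqueness}\label{unique}

In this section, we compare two weak solutions. Definition \ref{weak} determines the potential only up to a function of time, so we first normalize it.

\begin{lem}\label{normal}
Every weak solution $\omega(t)$ on $(0,S)$ has a potential $u$ which is continuous on $(0,S)\times X$, is an admissible solution of \eqref{MA} with $\ve=0$, and tends to $\varphi_0$ in $L^1$ as $t\to0$.
\end{lem}

\begin{proof}
Let $\varphi$ be the potential in (iv), and put $F=\log(\omega(t)^n/\mu_0)$. By (i), $F$ is bounded on compact time intervals. By (ii), $\partial_t\omega(t)=\nu+\dd F$ off $D$. Hence
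\[
u(t)=\varphi(S/2)+\int_{S/2}^tF(\tau)\,d\tau
\]
is a potential of $\omega(t)$ off $D$ and an admissible solution. The difference $u(t)-\varphi(t)$ is bounded and pluriharmonic on $X\setminus D$, so it is a constant $c(t)$. Thus $u(t)$ extends continuously to $X$. Being locally Lipschitz in $t$, the function $u$ is continuous on $(0,S)\times X$.

By Proposition \ref{concave}, $\dot u-n\log t$ is non-increasing in $t$. So, for $t\leqslant S/2$,
\[
n\log t-C\leqslant\dot u=F\leqslant\tr_\omega\omega(t)+C .
\]
The integral of the right side against $\omega^n$ is bounded in terms of the class $[\omega_t]$. Therefore $\frac{d}{dt}\int_Xu(t)\,\omega^n$ is integrable near $t=0$, and $c(t)$ has a finite limit as $t\to0$. Subtract this limit from $u$.
\end{proof}

As in \cite{DL}, we shift time in one solution and use Hartogs' lemma. The lower bound for the shifted solution now comes from concavity.

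\begin{thm}\label{compare}
Let $u$ and $v$ be admissible solutions of \eqref{MA} with $\ve=0$, continuous on $(0,S)\times X$, which tend in $L^1$ to $\omega$-psh functions $u_0\leqslant v_0$ as $t\to0$. Then $u\leqslant v$.
\end{thm}

\begin{proof}
Fix $t,\delta>0$ with $t+\delta<S$, and let $p\in(0,1)$. Apply Proposition \ref{concave} to $v$ at the times $b$, $p\delta+b$ and $\delta+b$, and let $b\to0$. This gives
\begin{equation}\label{start}
(1-p)v_0+p\,v(\delta)-v(p\delta)\leqslant np\delta\log\frac1p
\end{equation}
almost everywhere. It then holds everywhere, since $v_0$ is $\omega$-psh and the other terms are continuous. Next, Lemma \ref{combine} with $\lambda_1=\lambda_2=1$ gives, for small $b>0$,
\begin{multline*}
(1-p)u(t+b)+p\,v(t+\delta+b)-v(t+p\delta+b)\\
\leqslant\sup_X\big((1-p)u(b)+p\,v(\delta+b)-v(p\delta+b)\big).
\end{multline*}
As $b\to0$, the terms involving $v$ converge uniformly, and the $C\omega$-psh functions $u(b)$ tend to $u_0\leqslant v_0$ in $L^1$. By Hartogs' lemma and \eqref{start},
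\[
(1-p)u(t)+p\,v(t+\delta)-v(t+p\delta)\leqslant np\delta\log\frac1p .
\]
Letting $p\to0$ gives $u(t)\leqslant v(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $S<T_{\max}$, Theorem \ref{existence} provides a weak solution on $(0,S)$. By Lemma \ref{normal} and Theorem \ref{compare}, this solution and its normalized potential are unique. In view of Remark \ref{Omega}, the solutions for different $S$ agree on their common interval. They define the unique weak solution on $(0,T_{\max})$.
\end{proof}

\appendix
\section{The H\"older estimate}

We prove Proposition \ref{holder}. Steps 1 and 2 follow Tian \cite{Tian} (see also \cite{Shen2}), with the second derivatives of $F$ written as a divergence. Step 3 is the usual compactness argument for elliptic systems. We use the linear Schauder theorem of Donaldson \cite[\S4]{Don} (see also \cite{GS}): \emph{if $\alpha<\alpha_\gamma$, $u$ is bounded and smooth off $D=\{z_n=0\}$, and $\Delta_{g_0}u$ is $\alpha$-H\"older for the distance of $g_0$, then $u$ is locally of class $C^{2,\alpha,\gamma}$.}

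Off $D$ we compute in the local flat coordinates $z_1,\dots,z_{n-1}$, $w=z_n^\gamma$. The connection $\nabla$, norms, balls and integrals refer to $g_0$, and all balls lie in a small neighborhood of $0$. In the real coordinates $(z_1,\dots,z_{n-1},|z_n|^{\gamma-1}z_n)$, the metric $g_0$ is equivalent to the Euclidean one, and $D$ has zero capacity. Set
\[
E(x,r)=r^{2-2n}\int_{B_r(x)}|\nabla g|^2 .
\]
Call $B_r(x)$ \emph{good} if $x\in D$, or if $r\leqslant\gamma\operatorname{dist}(x,D)$. In the second case the ball is Euclidean. In the first case, the coefficients of the mixed terms $dz_i\wedge d\bar w$ and $dw\wedge d\bar z_i$ have monodromy $e^{\pm2\pi\sqrt{-1}\gamma}\neq1$, and the parallel $(1,1)$-forms are the constant ones without mixed terms.

\medskip\noindent\emph{Step 1: an energy inequality.}
On a good ball, let $a$ be a parallel metric with $(2K)^{-1}g_0\leqslant a\leqslant2Kg_0$, and put
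\[
\Phi=\tr_ag-\log(g^n/a^n)-n\asymp|g-a|^2 .
\]
Differentiating $\log\det g=F$ twice gives $\Delta_g\tr_ag\geqslant\Delta_aF+c|\nabla g|^2$. Hence
\[
\Delta_g\Phi\geqslant c|\nabla g|^2+(a^{i\bar j}-g^{i\bar j})F_{i\bar j}.
\]
As $g$ is K\"ahler, $\partial_i(e^Fg^{i\bar j})=0$. So $L=e^F\Delta_g$ is a uniformly elliptic operator in divergence form, and
\[
e^F(a^{i\bar j}-g^{i\bar j})F_{i\bar j}=\partial_i\big(e^F(a^{i\bar j}-g^{i\bar j})F_{\bar j}\big)-e^Fa^{i\bar j}F_iF_{\bar j}.
\]
Therefore
\begin{equation}\label{sub}
L\Phi\geqslant c|\nabla g|^2+\operatorname{div}Y-C,\qquad |Y|\leqslant C|g-a| .
\end{equation}
Test this with $\chi^2$, where $\chi$ has compact support off $D$. Since $|\nabla\Phi|\leqslant C|\nabla g|$, we get $\int\chi^2|\nabla g|^2\leqslant C\int(|\nabla\chi|^2+\chi^2)$. As $D$ has zero capacity, it follows that $\nabla g\in L^2_{\rm loc}$ and that \eqref{sub} holds weakly across $D$.

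On a good ball $B_{2r}(x)$, take a smooth function $\chi\geqslant0$ of the distance to $x$, with compact support and equal to $1$ on $B_r(x)$, such that $|\nabla\chi|\leqslant C/r$ and $|L\chi|\leqslant C/r^2$. Testing \eqref{sub} with $\chi$ and moving $L$ onto $\chi$ gives, for every constant $m$,
\begin{equation}\label{cacc}
E(x,r)\leqslant Cr^{-2n}\int_{B_{2r}(x)}\big(|\Phi-m|+r|g-a|+r^2\big).
\end{equation}

\medskip\noindent\emph{Step 2: the energy is small at some scale.}
Let $x\in D$, $a=g_0$ and $M(r)=\sup_{B_r(x)}\Phi$. By \eqref{sub}, the weak Harnack inequality \cite[Theorem 8.18]{GT} applies to $M(4r)-\Phi\geqslant0$ on $B_{4r}(x)$. Combined with \eqref{cacc} for $m=M(4r)$, it gives
\[
E(x,r)\leqslant C\big(M(4r)-M(r)+r\big).
\]
Since $\Phi$ is bounded, we obtain, for a fixed small $r_0$ and uniformly in $x\in D$,
\begin{equation}\label{sum}
\sum_{k\geqslant1}E(x,4^{-k}r_0)\leqslant C .
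\end{equation}

\medskip\noindent\emph{Step 3: small energy decays.}
Fix $\alpha<\alpha_\gamma$. We claim that there are $\tau\in(0,\frac14)$ and $\epsilon>0$ such that, for every good ball $B_r(x)$,
\begin{equation}\label{decay}
E(x,r)\leqslant\epsilon\quad\Longrightarrow\quad E(x,\tau r)\leqslant\tau^{2\alpha}E(x,r)+r^2/\epsilon .
\end{equation}
The number $\tau$ is chosen below. Suppose that \eqref{decay} fails for $\epsilon=1/l$ on a ball $B_{r_l}(x_l)$, for each $l$. We may take these balls to be all of the same kind. Then $E_l=E(x_l,r_l)\to0$. Since $E(x_l,\tau r_l)\leqslant\tau^{2-2n}E_l$, we also have $r_l^2=o(E_l)$. Rescaling to the unit ball gives metrics $g_l$ with $\int_{B_1}|\nabla g_l|^2=E_l$ and $|\nabla F_l|\leqslant Kr_l$.

Let $a_l$ be the mean of $g_l$, with the mixed terms omitted if the center lies on $D$. The forms $\xi_l=(g_l-a_l)/\sqrt{E_l}$ are bounded in $W^{1,2}(B_1)$ by the Poincar\'e inequality. For the mixed terms, this inequality holds on each circle around $D$ because the monodromy is nontrivial. Along a subsequence, $a_l\to a$, and $\xi_l\to\xi$ weakly in $W^{1,2}$ and strongly in $L^2$. The limit $\xi$ is closed. Also $\tr_{g_l}\nabla\xi_l=\nabla F_l/\sqrt{E_l}\to0$, so $\tr_a\xi$ is constant. Hence $\Delta_a\xi_{i\bar j}=\partial_i\partial_{\bar j}\tr_a\xi=0$.

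After a linear change of coordinates we may treat $a$ as $g_0$. By separation of variables, each $\xi_{i\bar j}$ is a sum of homogeneous harmonic functions which are orthogonal on spheres. On a Euclidean ball their degrees are integers. On a ball centered on $D$, the term with angular factor $e^{\sqrt{-1}\kappa\arg w}$ has degrees $|\kappa|,|\kappa|+1,\dots$. Here $\kappa\in\frac1\gamma\mathbb Z$ for unmixed coefficients and $\kappa\in\pm1+\frac1\gamma\mathbb Z$ for mixed ones. So the terms of degree $0$ make up a parallel form $b$, and all other terms have degree at least $\alpha_\gamma$. Thus
\[
\tau^{-2n}\int_{B_{2\tau}}|\xi-b|^2\leqslant C\tau^{2\alpha_\gamma}.
\]
Now apply \eqref{cacc} with $m=0$ and the parallel metric $a_l+\sqrt{E_l}\,b$, using $2r|g-a|\leqslant|g-a|^2+r^2$. We find
\[
\limsup_{l\to\infty}E(x_l,\tau r_l)/E_l\leqslant C_1\tau^{2\alpha_\gamma},
\]
where $C_1$ depends only on $n$, $\gamma$ and $K$. If $\tau$ is chosen with $C_1\tau^{2\alpha_\gamma}<\tau^{2\alpha}$, this contradicts the failure of \eqref{decay}.

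\medskip\noindent\emph{Step 4: conclusion.}
Suppose that $B_R(x)$ is good, $E(x,R)\leqslant\epsilon$ and $R^2\leqslant(1-\tau^{2\alpha})\epsilon^2$. Then \eqref{decay} can be iterated, and since $\alpha<1$ it yields
\begin{equation}\label{iter}
E(x,r)\leqslant C(r/R)^{2\alpha}\big(E(x,R)+R^2\big)\qquad(r\leqslant R).
\end{equation}
For $x\in D$, \eqref{sum} provides such a radius $R$, bounded below independently of $x$. So $E(x,r)\leqslant Cr^{2\alpha}$ for all small $r$. Now let $x$ lie at a small distance $\rho>0$ from $D$. The same bound holds for small $r\geqslant\gamma\rho$, since $B_r(x)$ is contained in a ball of radius $(1+1/\gamma)r$ centered on $D$. For $r\leqslant\gamma\rho$ it follows from \eqref{iter} with $R=\gamma\rho$.

By Morrey's lemma, $\Delta_{g_0}u=\tr_{g_0}g$ is $\alpha$-H\"older near $0$. Donaldson's theorem then gives $u\in C^{2,\alpha,\gamma}$. \qed

\end{document}
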